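# A short proof of the 7n/18 theorem for transitive triangle tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Lo and Molla proved that if $n$ is a large multiple of 3, then every oriented graph on $n$ vertices with minimum semidegree at least $7n/18$ can be partitioned into transitive triangles. We give a short proof whose only outside tools are Hall's theorem, Dirac's theorem and Hoeffding's inequality. The proof gives more: minimum degree $7n/9$ and minimum semidegree $(1/3+\varepsilon)n$ suffice. Both constants are best possible.

## 1. Introduction

An *oriented graph* $G$ is a simple graph with a direction on each edge. Write $\delta(G)$ for the minimum degree of the underlying graph, and $\delta^0(G)$ for the minimum of all indegrees and outdegrees. A triangle of $G$ is either cyclic or transitive. A *tile* is the vertex set of a transitive triangle, and a *tiling* is a family of disjoint tiles. A vertex set is *tileable* if it can be partitioned into tiles.

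Let $G$ have $n$ vertices, where $3\mid n$. Yuster [12] showed that $\delta(G)\ge 5n/6$ makes $V(G)$ tileable, and that $5/6$ is optimal. Treglown [11] conjectured that $\delta^0(G)\ge 7n/18$ suffices, and showed that this would be tight. Balogh, Lo and Molla proved the conjecture for large $n$.

**Theorem 1** (Balogh, Lo and Molla [1]). *There is $n_0$ such that the following holds. If $G$ is an oriented graph on $n\ge n_0$ vertices, $3\mid n$ and $\delta^0(G)\ge 7n/18$, then $V(G)$ is tileable.*

To our knowledge, theirs is the only previous proof. Exchange arguments are known for related problems in general digraphs, most recently that of Li and Zhang [6]. Their hypothesis requires indegrees or outdegrees of at least $2n/3$, which cannot occur here.

We give a short proof of the following stronger statement, which appears to be new.

**Theorem 2.** *For every $\varepsilon>0$ there is $n_0$ such that the following holds. If $G$ is an oriented graph on $n\ge n_0$ vertices, $3\mid n$,*
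$$\delta(G)\ge \frac{7n}{9}\qquad\text{and}\qquad \delta^0(G)\ge\Big(\frac13+\varepsilon\Big)n,$$
*then $V(G)$ is tileable.*

Since $\delta(G)\ge 2\delta^0(G)$, the case $\varepsilon=1/18$ implies Theorem 1. Section 6 shows that neither $7/9$ nor $1/3$ can be lowered. Like [1], we do not treat small $n$.

**What is simpler.** We keep the division in [1] into an absorbing argument and an extremal case, but remove most of the work from each.

1. The main new tool is an exact bound: for every small set $S$ of at least eight vertices, $G-S$ has $n/3-|S|$ disjoint tiles. In the extremal case, one application covers all exceptional vertices without examining the structure of their neighbourhoods. This replaces the classification of exceptional vertices in [1, §3] and the special constructions that go with it.
2. Only 16 vertices need to be absorbed, so it is enough to find *one* linking set for each pair of vertices, avoiding a given small set. The counting of absorbers in [1, §2.1] disappears.
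3. The final matching is chosen independently in disjoint octahedra. This replaces superregularity and the Kühn–Osthus theorem on random perfect matchings [5]. It also removes the need to equalise class sizes and arrange divisibility by 18.

**What is borrowed.** We adapt three ideas from [1]: the exchange counts that begin and end Section 3, the four-way split of a common neighbourhood in Section 4 (including Case 1 there), and finishing with a random matching and Hall's theorem. No result of [1] is assumed. Absorption is due to Rödl, Ruciński and Szemerédi [10]. Building absorbers from linking sets follows Lo and Markström [7]. Our absorbing set is an elementary version of those of Montgomery [8] and Nenadov and Pehova [9].

## 2. Preliminaries and the three lemmas

We use the following standard results.

- **Hall** [3]. Suppose a bipartite graph has two sides of size $k$, with all degrees at least $a$ on one side and at least $b$ on the other. If $a+b\ge k$, it has a perfect matching. (A nonempty subset of the first side has at least $a$ neighbours, and has all $k$ if its size exceeds $a$.)
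- **Dirac** [2]. A graph of even order $k$ and minimum degree at least $k/2$ has a perfect matching.
- **Hoeffding** [4]. Let $X$ be a sum of $m$ random values in $[0,c]$, either independent or sampled without replacement from a finite population. Then $\Pr(|X-\mathbb EX|\ge t)\le 2\exp(-2t^2/(mc^2))$ for $t>0$.

Until Section 6, fix $0<\varepsilon\le 1/18$, let $n$ be large, and let $G$ be as in Theorem 2, with vertex set $V$. Every $o(n)$ term below is in fact $O(n^{3/4})$ with an absolute constant. The words *edge*, *neighbour*, *triangle*, *independent* and *matching* refer to the underlying graph. We identify edges and triangles with their vertex sets, and write $A+x$ and $A-x$ for adding and removing a vertex.

A vertex $x$ *completes* an edge $e$ if $e+x$ is a tile. A triangle is a tile whenever one of its vertices has the other two both as outneighbours or both as inneighbours. We use four observations.

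**(O1)** Every vertex has at most $2n/9$ non-neighbours, counting itself. So an edge has at least $5n/9$ common neighbours, and a triangle has at least $n/3$. Every set of more than $2n/9$ vertices contains an edge. Every set of more than $4n/9$ vertices contains a common neighbour of any two vertices, and hence contains a triangle.

**(O2)** If $u\to v$, then every outneighbour of $u$ adjacent to $v$ completes $uv$. So every edge is completed by at least $(1/9+\varepsilon)n$ vertices.

**(O3)** A common neighbour $x$ of a triangle completes at least one of its edges, since $x$ has two inneighbours or two outneighbours in it. In particular, every $K_4$ contains a tile. If the triangle is cyclic, then $x$ completes at least two of its edges. Indeed, failing on $a\to b$ requires $b\to x$, while failing on $b\to c$ requires $x\to b$.

**(O4)** Suppose a tiling $\mathcal T$ leaves $v$ uncovered, and $v$ has at most $r$ uncovered neighbours. Then $v$ is a common neighbour of at least $7n/9-r-2|\mathcal T|\ge n/9-r$ members of $\mathcal T$. By (O3), $v$ can replace some vertex of any such member.

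The *leftover* of a tiling of $G-S$ is the set of vertices of $G-S$ that it does not cover. A tiling is *maximum* if it has as many tiles as possible.

**Lemma A.** *Let $S\subseteq V$ with $|S|\le\sqrt n$. Suppose a maximum tiling of $G-S$ has more than 16 leftover vertices. Then*

*(a) this tiling has at least $n/3-|S|$ tiles, and*

*(b) some set of at least $2n/3-8|S|$ vertices contains no tile.*

**Lemma B.** *There is $Z\subseteq V$ with $|Z|\le\sqrt n$ such that $Z\cup R$ is tileable whenever $R\subseteq V\setminus Z$, $|R|\le16$ and $|Z\cup R|$ is divisible by 3.*

**Lemma C.** *If some set of at least $2n/3-8\sqrt n$ vertices contains no tile, then $V$ is tileable.*

**Proof of Theorem 2.** Take $Z$ from Lemma B, and let $R$ be the leftover of a maximum tiling of $G-Z$. Then $|Z\cup R|$ is divisible by 3. If $|R|\le16$, then $Z\cup R$ is tileable and we are done. Otherwise apply Lemma A(b) with $S=Z$, and then Lemma C. ∎

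## 3. Proof of Lemma A

**Claim.** *Let $F\subseteq V$ with $|F|\le\sqrt n+9$. If maximum tilings of $G-F$ have at least 8 leftover vertices, then one of them has a triangle in its leftover.*

*Proof.* Choose a maximum tiling $\mathcal T$ of $G-F$ together with a matching $M$ in its leftover, so that $|M|$ is as large as possible.

Suppose $|M|\le2$, and take four leftover vertices outside $M$. Their uncovered neighbours lie in $F\cup V(M)$. By (O4), each is a common neighbour of at least $n/9-o(n)$ members of $\mathcal T$. Since $|\mathcal T|\le n/3$, two of them, $v$ and $v'$, are common neighbours of the same member. Let $v$ replace a vertex $x$ of that member. Then $xv'$ extends $M$, a contradiction.

So the leftover contains disjoint edges $e_1,e_2,e_3$. We may assume that it contains no triangle. Define
$$w_i(x)=\begin{cases}2&\text{if $e_i+x$ is a tile,}\\ 1&\text{if $e_i+x$ is a cyclic triangle,}\\ 0&\text{otherwise,}\end{cases}$$
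and extend $w_i$ additively to sets. By (O1) and (O2),
$$w_i(V)\ge 5n/9+(1/9+\varepsilon)n=(2/3+\varepsilon)n.$$
Each $w_i$ vanishes on the leftover. So the total weight on covered vertices is at least $(2+3\varepsilon)n-6|F|>6|\mathcal T|$, and some $T\in\mathcal T$ has $w_1(T)+w_2(T)+w_3(T)\ge7$.

We show that there are $i\ne j$ and $x\in T$ with
$$w_j(x)\ge1\quad\text{and}\quad w_i(T-x)\ge2.\tag{1}$$
Suppose not. We may assume $w_1(T)\ge3$. Since $w_1(T)\le6$, we may also assume $w_2(x)\ge1$ for some $x\in T$. Then $w_1(T-x)\le1$. Hence $w_1(T)=3$, $w_1(x)=2$, and $w_1(y)=1$ for some $y\in T-x$. As (1) has no solution, $w_1(x)=2$ forces $w_2$ and $w_3$ to vanish on $T-x$, and $w_1(y)=1$ forces $w_2(x),w_3(x)\le1$. The total weight on $T$ is then at most 5, a contradiction.

Take $i,j,x$ as in (1). Either a vertex of $T-x$ completes $e_i$, or $e_i\cup(T-x)$ is a $K_4$. In both cases $e_i\cup(T-x)$ contains a tile. Replacing $T$ by this tile puts the triangle $e_j+x$ in the leftover. ∎

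Let $t$ be the size of a maximum tiling of $G-S$. Apply the Claim four times, starting with $F=S$ and adding each new triangle to $F$. Each new triangle is avoided by a maximum tiling, so the maximum size stays $t$. The leftover therefore has at least $17-9=8$ vertices at every application. We obtain a maximum tiling $\mathcal T$ of $G-S$ whose leftover contains disjoint triangles $C_1,\dots,C_4$.

Call $(i,x)$ a *good pair* if $x\notin S$ is a common neighbour of $C_i$. By (O1), there are at least $4(n/3-|S|)$ good pairs. For each of them $C_i+x$ contains a tile, so $x$ is covered by $\mathcal T$, by maximality.

Consider the good pairs $(i,x)$ with $x$ in a fixed $T\in\mathcal T$. No two differ in both coordinates, since otherwise $T$ could be replaced by two tiles. So they all have the same $i$, or all have the same $x$. Thus there are at most four of them, and there are four only if one vertex of $T$ is a common neighbour of every $C_i$. Call such a vertex the *apex* of $T$. If $t'$ members of $\mathcal T$ have an apex, then
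$$4(n/3-|S|)\le 3t+t'.\tag{2}$$
Since $t'\le t$, this proves (a).

Since $3t\le n$, (2) also gives $t'\ge n/3-4|S|$. Let $W$ consist of the non-apex vertices of these $t'$ members, so that $|W|\ge 2n/3-8|S|$. Suppose $W$ contains a tile $T^*$. It meets $k\le3$ members of $\mathcal T$, with apexes $x_1,\dots,x_k$. Replace these members by $T^*$ and one tile from each of $C_1+x_1,\dots,C_k+x_k$. This gives a larger tiling of $G-S$, a contradiction. So (b) holds. ∎

## 4. Proof of Lemma B

A set $L\subseteq V\setminus\{x,y\}$ *links* $x$ and $y$ if both $L+x$ and $L+y$ are tileable. In particular, an edge links $x$ and $y$ if both complete it.

**Claim.** *If $F\subseteq V$ and $|F|\le\sqrt n$, then any distinct $x,y\in F$ are linked by a set of at most 8 vertices outside $F$.*

*Proof.* Let $N$ be the set of common neighbours of $x$ and $y$ outside $F$, and let $D=V\setminus(N\cup F)$. By (O1), $|N|\ge5n/9-\sqrt n$ and $|D|\le4n/9$.

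Call a vertex of $N$ *one-sided* if it has at most three inneighbours in $N$, or at most three outneighbours in $N$. Such a vertex has more than $n/3$ inneighbours in $D$, or more than $n/3$ outneighbours in $D$. Two subsets of $D$ of size more than $n/3$ share more than $2n/9$ vertices, and so share an edge. Hence
$$\text{any two one-sided vertices are linked by an edge in }D.\tag{3}$$

We may assume that no edge in $N$ links $x$ and $y$. Split $N$ into four classes
$$N^{\sigma\tau}=N\cap N^\sigma(x)\cap N^\tau(y),\qquad \sigma,\tau\in\{+,-\},$$
where $N^+(\cdot)$ and $N^-(\cdot)$ denote out- and in-neighbourhoods. An edge of $G[N]$ would link $x$ and $y$ if it lay inside a class, or had its head in $N^{++}$, or had its tail in $N^{--}$. So each class is independent, the vertices of $N^{++}$ are sources of $G[N]$, and those of $N^{--}$ are sinks of $G[N]$.

*Case 1: there are $p\in N^{++}$ and $p'\in N^{--}$.* By (O1), they have a common neighbour $q\in N$. It lies in $N^{+-}\cup N^{-+}$. Exchanging $x$ and $y$ if necessary, assume $q\in N^{+-}$. Then $\{x,p,q\}$ and $\{y,p',q\}$ are tiles. By (3), some edge $e\subseteq D$ links $p$ and $p'$. The tilings
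$$\{x,p,q\},\ e+p'\qquad\text{and}\qquad\{y,p',q\},\ e+p$$
show that $e\cup\{p,p',q\}$ links $x$ and $y$.

*Case 2: $N^{++}$ or $N^{--}$ is empty.* Reversing all edges if necessary, assume $N^{--}=\emptyset$. Then every triangle in $N$ has one vertex in each of the other three classes. We find an edge $e_x\subseteq N$ that links $x$ to a source or sink $u$ of $G[N]$.

- Suppose $r\to q$ for some $r\in N^{-+}$ and $q\in N^{+-}$. By (O1), $r$ and $q$ have a common neighbour $p\in N^{++}$. Then $x$ completes $rq$ because $r\to x$ and $r\to q$. The source $p$ also completes $rq$. Take $e_x=rq$ and $u=p$.
- Otherwise every vertex of $N^{-+}$ is a sink of $G[N]$. By (O1), there is a triangle with vertices $p\in N^{++}$, $q\in N^{+-}$ and $r\in N^{-+}$. Both $x$ and the sink $r$ complete $pq$. Take $e_x=pq$ and $u=r$.

The set $N'=N\setminus(e_x+u)$ still has more than $4n/9$ vertices. The same argument in $N'$, with $x$ and $y$ exchanged, gives an edge $e_y\subseteq N'$ that links $y$ to a source or sink $v$ of $G[N']$. Both $u$ and $v$ are one-sided, so by (3) some edge $e\subseteq D$ links them. The tilings
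$$e_x+x,\ e+u,\ e_y+v\qquad\text{and}\qquad e_x+u,\ e+v,\ e_y+y$$
show that $e_x\cup e\cup e_y\cup\{u,v\}$ links $x$ and $y$. ∎

Choose a uniformly random set $Y$ of $m=\lfloor n^{1/7}\rfloor$ vertices. By Hoeffding's inequality and a union bound, we can fix $Y$ so that every vertex of $G$ has at least $0.3m$ outneighbours and at most $m/4$ non-neighbours in $Y$.

For each three-element subset $X=\{x_1,x_2,x_3\}$ of $Y$ in turn, choose a tile $\{y_1,y_2,y_3\}$, and then sets $L_1,L_2,L_3$ of size at most 8 such that $L_i$ links $x_i$ and $y_i$. Make every choice disjoint from $Y$ and from all earlier choices. This is possible by (O1), (O2) and the Claim, because at most $m+27\binom m3\le\sqrt n$ vertices are ever used. Put
$$A_X=\{y_1,y_2,y_3\}\cup L_1\cup L_2\cup L_3.$$
Then $A_X$ is tileable, using the sets $L_i+y_i$. So is $A_X\cup X$, using $\{y_1,y_2,y_3\}$ and the sets $L_i+x_i$.

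Let $Z=Y\cup\bigcup_X A_X$, and let $R$ be as in the lemma. Cover the vertices $v\in R$ one at a time. Each has at least $0.3m-30>m/4$ unused outneighbours in $Y$. These contain an edge, which forms a tile with $v$.

Since $|Z\cup R|$ and all $|A_X|$ are divisible by 3, the unused vertices of $Y$ can now be split into triples. Tile $A_X\cup X$ for each of these triples $X$, and tile $A_X$ alone for every other $X$. This tiles $Z\cup R$. ∎

## 5. Proof of Lemma C

**Step 1: the structure of $G$.** Let $W_0$ be a set of at least $2n/3-8\sqrt n$ vertices containing no tile. It contains a triangle $a_1a_2a_3$ by (O1), and no $K_4$ by (O3). For $i=1,2,3$, let $W_i$ be the set of vertices of $W_0$ adjacent to both $a_j$ with $j\ne i$. As $W_0$ contains no $K_4$, these three sets are independent and pairwise disjoint. By (O1),
$$2n/9-8\sqrt n\le|W_i|\le2n/9.$$
Consequently, each vertex of $W_i$ has at most $8\sqrt n$ non-neighbours outside $W_i$.

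Put $W=W_1\cup W_2\cup W_3$. Let $U$ be the set of vertices outside $W$ with at most $n^{3/4}$ non-neighbours in $W$, and let $Q=V\setminus(W\cup U)$. There are at most $8n^{3/2}$ non-adjacent pairs between $W$ and $V\setminus W$, so $|Q|\le8n^{3/4}$. Thus $|W|=2n/3+o(n)$ and $|U|=n/3+o(n)$.

**Step 2: covering $Q$ and balancing.** For $A\subseteq V$ put
$$b(A)=2|A\cap U|-|A\cap W|,$$
so that $b(V)=o(n)$. Call a tile *standard* if it has one vertex in $U$ and two in $W$. Standard tiles have $b=0$. Call a tiling *admissible* if it covers $Q$, has no standard tile, and its uncovered set $R\subseteq V$ satisfies $b(R)\ge0$.

*Every admissible tiling $\mathcal T$ has $o(n)$ tiles.* At most $|Q|$ of its tiles meet $Q$, and each of these has $b\ge-2$. Every other tile of $\mathcal T$ is non-standard and does not lie inside $W$. So it has at least two vertices in $U$, and has $b\ge3$. Hence $b(V)\ge3|\mathcal T|-5|Q|$, as required.

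*An admissible tiling exists.* Take any $S\subseteq U$ with $|S|=8$. A maximum tiling of $G-S$ either has at most 16 leftover vertices or, by Lemma A(a), has at least $n/3-8$ tiles. In both cases at most 24 vertices of $G$ are uncovered, and these include $S$.

If some $v\in Q$ is uncovered, then by (O4) it is a common neighbour of at least $n/9-24>|Q|$ members of the tiling. So it can replace a vertex in a member disjoint from $Q$. Repeat this until $Q$ is covered. The uncovered set $R$ still contains $S$ and has at most 24 vertices, so
$$b(R)\ge 2\cdot8-16=0.$$
Now delete all standard tiles from the tiling. This keeps $Q$ covered and does not change $b(R)$, so the result is admissible.

Choose an admissible tiling with $b(R)$ as small as possible. Put $U'=R\cap U$ and $W'=R\cap W$. Then $R=U'\cup W'$, and only $o(n)$ vertices lie outside $R$. Also, $b(R)=3|U'|-|R|$ is divisible by 3.

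Suppose $b(R)\ge3$. By (O1), $U'$ contains an edge $u\to u'$. Since $|V\setminus W'|=n/3+o(n)$, the vertex $u$ has at least $\varepsilon n-o(n)$ outneighbours in $W'$. By the definition of $U$, one of them is adjacent to $u'$, and so completes $uu'$. Adding this tile lowers $b(R)$ by exactly 3 and keeps the tiling admissible, a contradiction.

Hence $b(R)=0$, that is, $|W'|=2|U'|$. It remains to tile $U'\cup W'$.

**Step 3: two matchings.** An *octahedron* is a copy of $K_{2,2,2}$ in $W'$ with two vertices in each $W_i$. Greedily choose
$$h=\lfloor(1/9-\varepsilon/4)n\rfloor$$
disjoint octahedra. This is possible because at least $\varepsilon n/2-o(n)$ vertices remain in each $W_i\cap W'$ throughout, while each vertex has only $o(n)$ non-neighbours in the other two classes.

The rest of $W'$ has even order and has $\varepsilon n/2+o(n)$ vertices in each class. It therefore induces a graph of order $3\varepsilon n/2+o(n)$ and minimum degree at least $\varepsilon n-o(n)$. By Dirac's theorem, this graph has a perfect matching. Extend it to a perfect matching $M$ of $W'$ by choosing a perfect matching of each octahedron, uniformly and independently at random. Then $|M|=|U'|\le n/3$.

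Fix $u\in U'$. It is a common neighbour of all but at most $n^{3/4}$ of the octahedra. Consider an octahedron of which it is a common neighbour. Its eight triangles are cyclic, since $W$ contains no tile, and each of its twelve edges lies in two of them. By (O3), $u$ completes at least eight of the twelve edges. By symmetry, each edge belongs to $M$ with probability $1/4$.

So the expected number of edges of $M$ inside the octahedra that $u$ completes is at least $2h-o(n)$. By Hoeffding's inequality, this number deviates from its mean by $n^{3/4}$ or more with probability at most $2e^{-2\sqrt n}$. By a union bound, we can fix $M$ so that
$$\text{every }u\in U'\text{ completes at least }(2/9-\varepsilon/2)n-o(n)\text{ edges of }M.\tag{4}$$

No vertex of $W$ completes an edge of $M$, and only $o(n)$ vertices lie outside $W\cup U'$. So by (O2),
$$\text{every edge of }M\text{ is completed by at least }(1/9+\varepsilon)n-o(n)\text{ vertices of }U'.\tag{5}$$

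Form the bipartite graph between $U'$ and $M$ in which each vertex is joined to the edges it completes. The degree bounds (4) and (5) sum to more than $n/3\ge|U'|$. By Hall's theorem this graph has a perfect matching, which gives a partition of $U'\cup W'$ into tiles. ∎

This completes the proof of Theorem 2, and hence of Theorem 1.

## 6. Both constants are best possible

Let $9\mid n$, and write $A\to B$ when all possible edges from $A$ to $B$ are present.

**The constant $7/9$.** This is essentially Treglown's example [11]. Take independent sets with $A\to B\to C\to A$, of sizes $2n/9$, $2n/9$ and $2n/9+1$. Add a set $X$ of $n/3-1$ vertices, each adjacent to all other vertices, and orient the new edges at random. Then $\delta=7n/9-1$, and with high probability $\delta^0\ge 7n/18-o(n)$. Every tile meets $X$, so the vertex set is not tileable.

**The constant $1/3$.** We modify Yuster's example [12]. Take disjoint sets with
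$$|A|=|C|=2n/9,\qquad |B|=4n/9+1,\qquad |X|=n/9-1.$$
Let $A$ and $C$ be independent, let $A\to B\to C\to A$ and $C\to X\to A$, and place a tournament on $B\cup X$ that is as regular as possible. Then $\delta=7n/9$ and $\delta^0=n/3-1$.

A triangle that avoids $X$ and has at most one vertex in $B$ meets each of $A$, $B$ and $C$, so it is cyclic. Hence every tile contains a vertex of $X$ or two vertices of $B$. A tiling therefore has at most $|X|+|B|/2<n/3$ tiles.
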